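\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\df}{def}

\begin{document}
\title{Many cliques in $H$-free subgraphs of random graphs\\ when $H$ is large}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setlength{\parskip}{1ex plus 0.5ex minus 0.2ex}
\maketitle

\begin{abstract}
Let $ex(G(n,p),K_m,H)$ denote the largest number of copies of $K_m$ in an $H$-free subgraph of $G(n,p)$. For fixed $m$ and $H$ with $\chi(H)>m$ and $m_2(H)\ge m_2(K_m)$, Alon, Kostochka and Shikhelman proved that a $(\chi(H)-1)$-partite subgraph is asymptotically optimal when $p\gg n^{-1/m_2(H)}$. We prove a version of this theorem in which $m$ and $H$ may depend on $n$ in an arbitrary way.

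For $H=K_k$ it follows that the threshold is $n^{-2/(k+1)}$ for all functions $2\le m(n)<k(n)$, and that it is sharp when $m=o(k)$. We also prove an exact result. In particular, for fixed $m$ and all $m<k\le 2\log_2n-C\log\log n$, with high probability every $K_k$-free subgraph of $G(n,1/2)$ with the most copies of $K_m$ is $(k-1)$-partite. Thus the theorems of Tur\'an and Zykov hold in $G(n,1/2)$ almost up to its clique number. This range of $k$ is best possible apart from the value of $C$.
\end{abstract}

\section{Introduction}

By Tur\'an's theorem, a $K_k$-free graph on $n$ vertices with the most edges is $(k-1)$-partite, and Zykov \cite{Zy} showed that the same graph has the most copies of $K_m$ for every $m<k$. More generally, write $\N(G,K_m)$ for the number of copies of $K_m$ in $G$, and $ex(G,K_m,H)$ for the maximum of $\N(G',K_m)$ over all $H$-free subgraphs $G'$ of $G$. The function $ex(n,K_m,H)=ex(K_n,K_m,H)$ is studied in \cite{ASh}. Here the host is the random graph $G(n,p)$, and throughout the paper
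$$\mu=\binom nm p^{\binom m2}$$
is its expected number of copies of $K_m$. The relevant parameter of $H$ is its \emph{2-density}
$$m_2(H)=\max_{H'\subseteq H,\ v(H')\ge3}\frac{e(H')-1}{v(H')-2}.$$
Thus $m_2(K_k)=(k+1)/2$ for $k\ge3$, and we put $m_2(K_2)=1$. We write $f\gg g$ if $f/g\to\infty$, and w.h.p.\ means with probability tending to 1. Alon, Kostochka and Shikhelman proved the following extension of the random Tur\'an theorem of Conlon and Gowers \cite{CG} and Schacht \cite{Sc}.

\begin{theorem}[\cite{AKS}]\label{thm:AKS}
Fix $m$ and a graph $H$ with $\chi(H)=k>m$, and suppose that $\mu\to\infty$. Then w.h.p.
$$ex(G(n,p),K_m,H)=\begin{cases}
(1+o(1))\binom{k-1}{m}\big(\frac n{k-1}\big)^mp^{\binom m2}&\text{if } p\gg n^{-1/m_2(H)},\ m_2(H)\ge m_2(K_m),\\
(1+o(1))\mu&\text{if } p\ll n^{-1/m_2(H)},\ m_2(H)>m_2(K_m).
\end{cases}$$
\end{theorem}

Samotij and Shikhelman \cite{SS} replaced $K_m$ by any fixed 2-balanced graph and treated the case $m_2(H)\le m_2(K_m)$. For $m=2$ there are also exact results. Following \cite{BSS} and \cite{BPS}, DeMarco and Kahn \cite{DK} found, for every fixed $k$, the threshold above which the largest $K_k$-free subgraphs of $G(n,p)$ are $(k-1)$-partite. See \cite{HS} for other fixed graphs $H$.

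Forbidden graphs that grow with $n$ have been approached through quantitative versions of the container method of \cite{BMS,ST}. The lemma of Balogh and Samotij \cite{BS} gives the typical structure of $K_k$-free graphs for $k$ up to order $\log n/\log\log n$. It was strengthened in \cite{CS}, and the recent papers \cite{CPP,SR} prove random Ramsey theorems for bounded degree graphs of linear size. These arguments sample edges, and they lose a factor in $p$. For sparse $H$ this loss is mild. For cliques it is not, since the clique number of $G(n,p)$ is about $2\log n/\log(1/p)$, and for constant $p$ even a loss of a factor 2 changes it by a constant factor. This leads to the following question: \emph{How large can $m$ and $H$ be in Theorem \ref{thm:AKS}, and in particular, do the theorems of Tur\'an and Zykov hold in $G(n,p)$ for cliques almost as large as the largest one?}

Our first theorem applies to all $m$ and $H$. It compares $G(n,p)$ with a complete graph on fewer vertices, and it loses a factor only in $n$.

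\begin{theorem}\label{thm:general}
Let $H$ be a graph with at least two edges, let $t\ge m\ge2$ and $0<\epsilon\le1/2$, and put $d=\max\{m_2(H),m_2(K_m)\}$. If
$$np^d\ge t\,v(H)\,(dm/\epsilon)^{30},$$
then with probability at least $1-1/n$,
$$ex(G(n,p),K_m,H)\le\left(\frac{ex(t,K_m,H)}{\binom tm}+\epsilon\right)\mu .$$
\end{theorem}

Taking $t$ to be a large constant gives the upper bound in the first line of Theorem \ref{thm:AKS}. For $H=K_k$, the proportion of the copies of $K_m$ kept by a balanced $(k-1)$-partition is about
$$\pi=\prod_{i=1}^{m-1}\Big(1-\frac{i}{k-1}\Big),\qquad\text{and}\qquad e^{-m^2/(k-1)}\le\pi\le1-\frac1{k-1}.$$
So $\pi$ may be exponentially small, and it may also be close to 1. The error terms below are small enough to be meaningful in both cases.

\begin{theorem}\label{thm:cliques}
Let $2\le m<k$ and $p$ be arbitrary functions of $n$. Then w.h.p.
$$ex(G(n,p),K_m,K_k)=\begin{cases}
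(1+o(1/k))\,\pi\mu&\text{if } np^{(k+1)/2}\gg (k/\pi)^{100},\\
\N(G(n,p),K_m)-o(\mu/k)&\text{if } np^{(k+1)/2}\ll k^{-2}.
\end{cases}$$
\end{theorem}

Whatever $m$ and $k$ are, the first line applies when $p\gg n^{-2/(k+1)}$ and the second when $p\ll n^{-2/(k+1)}$. If $m=o(k)$ the threshold is sharp: for every fixed $\eta>0$ the two lines apply when $p\ge(1+\eta)n^{-2/(k+1)}$ and when $p\le(1-\eta)n^{-2/(k+1)}$, respectively.

With a little more room we determine the extremal subgraphs exactly.

\begin{theorem}\label{thm:exact}
There is an absolute constant $C$ with the following property. Let $2\le m<k$ and $0<p<1$ be functions of $n$ such that
$$np^{(k+1)/2}\gg\left(\frac{k}{\pi p(1-p)}\right)^{C}.$$
Then w.h.p.\ every $K_k$-free subgraph of $G(n,p)$ with the maximum number of copies of $K_m$ is $(k-1)$-partite.
\end{theorem}

For constant $p$, taking logarithms gives the following.

\begin{corollary}\label{cor}
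For every fixed $0<p<1$ there is a constant $C_p$ such that the conclusion of Theorem \ref{thm:exact} holds whenever
$$2\le m<k\le 2\log_{1/p}n-C_p\big(\log\log n+m^2/k\big).$$
\end{corollary}

For $m=O(\sqrt{k\log k})$, which includes Tur\'an's case $m=2$, this is best possible apart from the value of $C_p$. Indeed, for $k=\lceil2\log_{1/p}n-\log_{1/p}\log n\rceil$ the graph $G(n,p)$ itself is w.h.p.\ $K_k$-free, while its chromatic number has order $n/\log n$ (see \cite{JLR}).

Section 2 collects the tools we use. In Section 3 we prove Theorem \ref{thm:general}, and in Section 4 we deduce Theorem \ref{thm:cliques}. Theorem \ref{thm:exact} is proved in Section 5. Section 6 describes what remains open. We do not optimize the exponents.

\section{Auxiliary Results}

For a graph $L$ on $v\ge j$ vertices put
$$\kappa_j(L)=\N(L,K_j)\Big/\binom vj,\qquad \tau_j(L)=j!\,\N(L,K_j)/v^j .$$
Then $0\le\kappa_j(L)-\tau_j(L)\le j^2/(2v)$. When $H=K_k$ we write $r=k-1$ and $\pi_j=\prod_{i=1}^{j-1}(1-i/r)$, so that $\pi=\pi_m$. A random $r$-partition shows that the Tur\'an graph with $r$ parts has $\kappa_m\ge\pi$. In the other direction we use the following strengthening of Zykov's theorem.

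\begin{theorem}[see \cite{FR}]\label{thm:FR}
If $L$ is $K_{r+1}$-free, then $\big(\N(L,K_j)/\binom rj\big)^{1/j}$ is non-increasing in $j$ for $1\le j\le r$. Consequently $\tau_j(L)\le\pi_j\,\tau_2(L)/\pi_2\le\pi_j$ for every $j\ge2$.
\end{theorem}

We use the inequalities of Chernoff and Janson and the bounded differences inequality in their standard forms (see \cite{JLR}).

\begin{lemma}\label{lem:janson}
Suppose that $j=2$, or that $j\ge3$ and $up^{(j+1)/2}\ge j^2$. Let $\B$ be either the family of all $j$-subsets of a set of $u$ vertices, or the family of all transversals of $j$ disjoint sets of $u$ vertices. For $\A\subseteq\B$ let $Z_\A$ be the number of members of $\A$ that are cliques of $G(n,p)$, divided by $|\B|p^{\binom j2}$. Then for every $a>0$,
$$\Var Z_\A\le\frac{j^4}{pu^2}\qquad\text{and}\qquad \PP\Big(Z_\A\le\frac{|\A|}{|\B|}-a\Big)\le\exp\Big(-\frac{a^2pu^2}{2j^4}\Big).$$
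\end{lemma}

\begin{proof}
Two independent uniform members $Q,Q'$ of $\B$ share $i$ vertices with probability at most $(j^2/u)^i/i!$. Since $\binom i2-1\le(i-2)(j+1)/2$ for $2\le i\le j$,
\begin{equation}\label{eq:Delta}
\Delta:=\sum_{i=2}^j\PP(|Q\cap Q'|=i)\,p^{-\binom i2}\le\frac{j^4}{pu^2}\sum_{i=2}^j\frac1{i!}\Big(\frac{j^2}{up^{(j+1)/2}}\Big)^{i-2}\le\frac{j^4}{pu^2}.
\end{equation}
The variance is at most $\Delta$, and Janson's inequality bounds the lower tail by $e^{-a^2/(2\Delta)}$.
\end{proof}

We write $\Ent$ for Shannon entropy and $I$ for mutual information, both with natural logarithms.

\begin{lemma}\label{lem:info}
Let $G$ and $\Gamma$ be random variables with finitely many values. For each value $\gamma$ of $\Gamma$ let $\mathcal E_\gamma$ be a set of values of $G$, and let $P(\gamma)$ be the unconditional probability that $G\in\mathcal E_\gamma$.
\begin{enumerate}
\item If always $G\in\mathcal E_\Gamma$, then $\E\ln(1/P(\Gamma))\le I(G;\Gamma)$.
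\item If $P(\gamma)\le e^{-K}$ for all $\gamma$, where $K>0$, then $\PP(G\in\mathcal E_\Gamma)\le(I(G;\Gamma)+1)/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D(\gamma)$ be the relative entropy of the law of $G$ given $\Gamma=\gamma$ with respect to the law of $G$, so that $\E D(\Gamma)=I(G;\Gamma)$. If $x=\PP(G\in\mathcal E_\gamma\mid\Gamma=\gamma)$, then
$D(\gamma)\ge x\ln\frac x{P(\gamma)}+(1-x)\ln\frac{1-x}{1-P(\gamma)}$.
The right side equals $\ln(1/P(\gamma))$ when $x=1$, and is always at least $x\ln(1/P(\gamma))-1$.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}

Let $G\sim G(n,p)$ have vertex set $[n]$. A random spanning subgraph $G'$ of $G$ is \emph{symmetric} if the joint law of $(G,G')$ is invariant under all permutations of $[n]$. An example is a uniformly chosen extremal subgraph.

The proof rests on two lemmas, which we state first. The first writes $G'$ as the intersection of $G$ with a graph $\Gamma$ that is almost independent of $G$ on small sets of vertices.

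\begin{lemma}\label{lem:decouple}
Let $G'$ be a symmetric subgraph of $G$, let $0<\delta\le1/10$, and let $2\le s\le\delta^2n$ be an integer. There are a set $V\subseteq[n]$ of at least $(1-\delta)n$ vertices and a random graph $\Gamma$ on $V$ such that $G'[V]=G[V]\cap\Gamma$, the law of $\Gamma$ is invariant under permutations of $V$, and for every $S\subseteq V$ of size $s$,
$$I(G[S];\Gamma[S])\le3\delta ps^2 .$$
\end{lemma}

For a fixed graph $\Gamma$, let $\Gamma_q$ be obtained by keeping each edge independently with probability $q$, and put
$$F_\Gamma(q)=-\ln\PP(\Gamma_q\text{ is $H$-free}).$$
The second lemma says that if $F_\Gamma(p)$ is small, then small induced subgraphs of $\Gamma$ are almost $H$-free.

\begin{lemma}\label{lem:fragments}
Let $\Gamma$ be a graph on $s$ vertices, let $d\ge\max\{m_2(H),1\}$, and suppose that $sp^d\ge2t\,v(H)$. If $T$ is a uniformly random set of $t$ vertices, then the expected number of edges that must be deleted from $\Gamma[T]$ to make it $H$-free is at most $6d\,(t/s)^2F_\Gamma(p)/p$.
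\end{lemma}

Together they give the following statement, which is used again in Section 5.

\begin{proposition}\label{prop:model}
Under the assumptions of Theorem \ref{thm:general}, let $G'$ be a symmetric $H$-free subgraph of $G$. There are a set $V$ of at least $(1-\epsilon)n$ vertices, a random graph $\Gamma\supseteq G'[V]$ on $V$, and a random $H$-free graph $L$ on $t$ vertices, such that for $2\le j\le m$,
$$\big|\E\kappa_j(\Gamma)-\E\kappa_j(L)\big|\le0.1\epsilon\qquad\text{and}\qquad\big|\E\kappa_j(\Gamma)-p^{-\binom j2}\E\kappa_j(G')\big|\le0.4\epsilon .$$
\end{proposition}

\begin{proof}
Put $\delta=\epsilon^3/(1000dm^4)$ and $s=\lfloor\delta^2n\rfloor$. As $m/\epsilon\ge4$, we have $\delta^{-3}\le(dm/\epsilon)^{30}$. Hence
$$sp^d\ge\frac{t\,v(H)}{2\delta}\ge\max\{2t\,v(H),\,1/\delta\}.$$
Take $V$ and $\Gamma$ from Lemma \ref{lem:decouple} and fix $S\subseteq V$ of size $s$. By symmetry, restricting $\Gamma$ or $G'$ to $S$, or to a random $t$-subset of $S$, does not change the expectation of $\kappa_j$.

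The graph $G[S]\cap\Gamma$ is always $H$-free, so Part 1 of Lemma \ref{lem:info} gives $\E F_{\Gamma[S]}(p)\le3\delta ps^2$. By Lemma \ref{lem:fragments} we get an $H$-free graph $L$ from $\Gamma[T]$ by deleting on average at most $18d\delta t^2$ edges. Each deletion lowers $\kappa_j$ by at most $j^2/t^2$, and $18d\delta j^2\le0.1\epsilon$. This proves the first inequality.

For the second, apply Lemma \ref{lem:janson} to the family $\B$ of all $j$-subsets of $S$, with $a=0.2\epsilon$. Let $\A\subseteq\B$ be any family determined by $\Gamma[S]$. Since $\delta ps^2\ge1$, Part 2 of Lemma \ref{lem:info} gives
$$\PP\Big(Z_\A\le\frac{|\A|}{|\B|}-a\Big)\le4\delta ps^2\cdot\frac{2j^4}{a^2ps^2}\le0.2\epsilon,$$
and so $\E Z_\A\ge\E|\A|/|\B|-0.4\epsilon$. As in \cite{SS}, we get the reverse bound from the complementary family: since $\E Z_\A+\E Z_{\B\setminus\A}=1$, also $\E Z_\A\le\E|\A|/|\B|+0.4\epsilon$. Now take $\A$ to be the family of $j$-cliques of $\Gamma[S]$. Then $|\A|/|\B|=\kappa_j(\Gamma[S])$ and $Z_\A=p^{-\binom j2}\kappa_j(G'[S])$.
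\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Write $f(G)=ex(G,K_m,H)$. Proposition \ref{prop:model}, applied to a uniformly chosen extremal subgraph, gives
$$\E f(G)\le\Big(ex(t,K_m,H)\Big/\binom tm+\frac\epsilon2\Big)\mu .$$
The difference $f(G)-f(G-e)$ lies between 0 and the number of copies of $K_m$ in $G$ containing $e$. By the Efron--Stein inequality (see \cite{BLM}) and \eqref{eq:Delta},
$$\Var f(G)\le\sum_e\E\big(f(G)-f(G-e)\big)^2\le\binom m2\frac{m^4}{pn^2}\,\mu^2 .$$
Thus $f(G)$ exceeds its mean by $\epsilon\mu/2$ with probability at most $2m^6/(\epsilon^2pn^2)\le1/n$.
\end{proof}

It remains to prove the two lemmas. In the first we reveal $G$ and $G'$ at a few vertices, until revealing more vertices gives little new information. This is an adaptation of the conditioning arguments of Montanari \cite{Mo} and of Raghavendra and Tan \cite{RT}. Revealing vertices rather than edges is what keeps $p$ unchanged.

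\begin{proof}[Proof of Lemma \ref{lem:decouple}]
For a pair $e$ let $G_e$ and $G'_e$ be the indicators of $e\in G$ and $e\in G'$, and let $X_e=(G_e,G'_e)$. Let $\F_i$ be the list of all $X_e$ with $e\cap[i]\ne\emptyset$. By symmetry the numbers
$$h_i=\Ent(X_e\mid\F_i),\qquad g_i=I(G_e;\F_i)$$
are the same for all pairs $e$ disjoint from $[i]$, and $h_i$ is non-increasing in $i$.

Let $G^0$ be the list of the $G_e$ with $e$ meeting $[i]$, and $G^1$ the list of the others. All the $G_e$ are independent, and $G^0$ is determined by $\F_i$. Also $\Ent(X_e\mid G_e)\le p$. Therefore
$$\binom{n-i}2g_i\le I(G^1;\F_i)=I(G^1;\F_i\mid G^0)\le\Ent(\F_i\mid G^0)\le inp .$$
As $n\ge200$, this gives $g_i\le4pi/n$ for $i\le n/5$.

Put $a=\lceil1/\delta\rceil$, so that $as\le2\delta n\le n/5$. We have $h_0\le\Ent(G_e)+p$ and $h_{as}\ge\Ent(G_e)-g_{as}$, so $h_0-h_{as}\le2p$. Hence some $i\in\{0,s,\dots,(a-1)s\}$ satisfies
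\begin{equation}\label{eq:pin}
i\le\delta n,\qquad h_i-h_{i+s}\le2\delta p,\qquad g_i\le4\delta p .
\end{equation}
Let $V=[n]\setminus[i]$ and $\F=\F_i$. For a pair $e$ in $V$ put $w_e=\PP(e\in G'\mid e\in G,\F)$, with $w_e=0$ where this is undefined. If $e\in G$, put $e$ in $\Gamma$ exactly when $e\in G'$. If $e\notin G$, put $e$ in $\Gamma$ with probability $w_e$, using fresh independent randomness. Then $G'[V]=G[V]\cap\Gamma$, and the law of $\Gamma$ is invariant under permutations of $V$. By the choice of $w_e$, the indicators $G_e$ and $\Gamma_e$ are independent given $\F$.

Let $Y_e=(G_e,\Gamma_e)$. Below, a subscript $S$ denotes the list over all pairs in $S$, and all sums are over these pairs. We have
$$I(G_S;\Gamma_S)\le\Ent(G_S)-\Ent(G_S\mid\Gamma_S,\F)=\sum_e\Ent(G_e)-\Ent(Y_S\mid\F)+\Ent(\Gamma_S\mid\F),$$
and $\Ent(\Gamma_S\mid\F)\le\sum_e\Ent(\Gamma_e\mid\F)=\sum_e\big(\Ent(Y_e\mid\F)-\Ent(G_e\mid\F)\big)$. Thus
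\begin{equation}\label{eq:I}
I(G_S;\Gamma_S)\le\binom s2g_i+\Big[\sum_e\Ent(Y_e\mid\F)-\Ent(Y_S\mid\F)\Big].
\end{equation}
Each $Y_e$ determines $X_e$. Given $(X_S,\F)$ the variables $Y_e$ are independent, and the law of $Y_e$ depends only on $(X_e,\F)$. So replacing $Y$ by $X$ lowers both terms in the bracket by $\sum_e\Ent(Y_e\mid X_e,\F)$, and leaves the bracket unchanged. Finally, every pair in $S$ other than $e$ meets $S\setminus e$. By the chain rule and symmetry,
$$\Ent(X_S\mid\F)\ge\sum_e\Ent\big(X_e\mid\F,\ (X_{e'})_{e'\subseteq S,\,e'\ne e}\big)\ge\binom s2h_{i+s-2}\ge\binom s2h_{i+s}.$$
Now \eqref{eq:pin} and \eqref{eq:I} give $I(G_S;\Gamma_S)\le6\delta p\binom s2$.
\end{proof}

The second proof counts minimal fragments as Park and Pham \cite{PP} do. We carry out the count for the random graph conditioned to be $H$-free, a measure used by Campos and Samotij \cite{CS} to build containers.

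\begin{proof}[Proof of Lemma \ref{lem:fragments}]
We may assume that $F_\Gamma(p)$ is finite. By the mean value theorem there is $q$ with $(1-\frac1{2d})p<q<p$ and $F_\Gamma'(q)\le2dF_\Gamma(p)/p$. Note that $q^d\ge p^d/2$. Let $\nu$ be the law of $\Gamma_q$ conditioned to be $H$-free. Call $(Z,f)$ a \emph{closing pair} if $Z\subseteq\Gamma$ is $H$-free, $f$ is an edge of $\Gamma$, and $Z+f$ contains a copy of $H$. For each closing pair fix one such copy $H_{Z,f}$. Differentiating $F_\Gamma$ (Russo's formula) gives
\begin{equation}\label{eq:russo}
\sum_{(Z,f)\text{ closing}}\nu(Z)=(1-q)F_\Gamma'(q)\le2dF_\Gamma(p)/p .
\end{equation}

Choose $R$ according to $\nu$, independently of $T$. A \emph{fragment} of $R$ is a minimal set $J$ of edges of $\Gamma\setminus R$ such that $R\cup J$ contains a copy of $H$. Fragments are nonempty, and every copy of $H$ in $\Gamma$ contains one. So it suffices to delete one edge from each fragment lying inside $T$. The expected number of such fragments is at most
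\begin{equation}\label{eq:frag}
\sum_R\ \sum_{J\text{ fragment of }R}\nu(R)\,(t/s)^{v(J)} .
\end{equation}

Given $R$ and $J$, pick $f\in J$ and put $Z=R\cup(J-f)$. By the minimality of $J$, the pair $(Z,f)$ is closing and $J\subseteq H_{Z,f}$. Moreover $R=Z\setminus J$ and $\nu(R)=\nu(Z)(\frac{1-q}q)^{|J|-1}$. Now fix a closing pair and group the sets $J$ by their vertex set $U$. By the binomial theorem and the definition of $m_2(H)$,
\begin{align*}
\sum_{f\in J\subseteq H_{Z,f}}\Big(\frac{1-q}q\Big)^{|J|-1}\Big(\frac ts\Big)^{v(J)}
&\le\sum_{f\subseteq U\subseteq V(H_{Z,f})}q^{-(e(H_{Z,f}[U])-1)}\Big(\frac ts\Big)^{|U|}\\
&\le\Big(\frac ts\Big)^2\Big(1+\frac t{sq^d}\Big)^{v(H)-2}\le3\Big(\frac ts\Big)^2 .
\end{align*}
Together with \eqref{eq:russo}, this bounds \eqref{eq:frag} by $6d(t/s)^2F_\Gamma(p)/p$.
\end{proof}

\section{The case $H=K_k$}

\begin{proof}[Proof of Theorem \ref{thm:cliques}]
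Put $x=np^{(k+1)/2}$. Suppose first that $x\gg(k/\pi)^{100}$. Let $\epsilon=x^{-1/100}=o(\pi/k)$ and $t=\lceil k^2/\epsilon\rceil$. Here $d=(k+1)/2$, and $tk(dm/\epsilon)^{30}\le2\epsilon^{-94}\le x$, so Theorem \ref{thm:general} applies. By Theorem \ref{thm:FR} we have $ex(t,K_m,K_k)\le(\pi+\epsilon)\binom tm$. Hence w.h.p.\ $ex(G(n,p),K_m,K_k)\le(\pi+2\epsilon)\mu$. By Lemma \ref{lem:janson}, the intersection of $G(n,p)$ with a fixed Tur\'an graph with $k-1$ parts has w.h.p.\ at least $(\pi-\epsilon)\mu$ copies of $K_m$.

Now suppose that $x\ll k^{-2}$, and delete every edge that lies in a copy of $K_k$. A copy of $K_m$ is destroyed only if it shares $j\ge2$ vertices with a copy of $K_k$. Since $\binom k2-\binom j2\ge(k-j)(k+1)/2$ and $\binom mj\le k^{k-j}$, the expected number of destroyed copies is at most
$$\mu\sum_{j=2}^m\binom mjn^{k-j}p^{\binom k2-\binom j2}\le\mu\sum_{i\ge1}(kx)^i=o(\mu/k).$$
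Markov's inequality completes the proof.
\end{proof}

\section{Structure of the extremal subgraphs}

In this section we prove Theorem \ref{thm:exact} with $C=20000$. Put
$$\beta=\frac{\pi p(1-p)}k,\qquad \xi=\big(np^{(k+1)/2}\big)^{-1/2000},\qquad u=\lceil\xi^3n\rceil .$$
By assumption $\xi=o(\beta^{10})$, and clearly $n\ge\xi^{-2000}$. We use these two facts without further comment, and we assume that $n$ is large.

A \emph{partition} is an ordered partition $\Pi=(V_1,\dots,V_r)$ of the vertex set into $r=k-1$ parts. An edge or a clique is \emph{crossing} if its vertices lie in distinct parts. Let $b(G,\Pi)$ be the number of crossing copies of $K_m$ in $G$, let $b(G)=\max_\Pi b(G,\Pi)$, and let $\df(G,\Pi)=b(G)-b(G,\Pi)$ be the \emph{deficit} of $\Pi$. We call $\Pi$ \emph{balanced} if all parts have at least $(1-\xi)n/r$ vertices. A pair of vertices is \emph{poor} for $\Pi$ if in some part it has fewer than $(1-1/k)p^2n/r$ common neighbors in $G$.

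The proof has four steps. In Step 1 we list some typical properties of $G\sim G(n,p)$. In Step 2 we show that extremal subgraphs are almost $r$-partite. As in \cite{BPS,DK}, the main obstacle to an exact result is that the best partition depends on $G$, and so might have poor pairs. In Step 3 we rule this out, and in Step 4 we complete the proof.

\subsubsection*{Step 1: Typical properties}

Let $K(\Pi)$ be the complete multipartite graph whose parts are those of $\Pi$.

\begin{lemma}\label{lem:typical}
W.h.p.\ $G$ has the following properties, and the first fails with probability at most $1/n$.
\begin{enumerate}
\item[(a)] $|b(G,\Pi)/\mu-\tau_m(K(\Pi))|\le\xi^{99}$ for every partition $\Pi$.
\item[(b)] Every edge lies in at most $\mu/(\xi n^2)$ copies of $K_m$.
\item[(c)] For every $\Pi$, every crossing edge that is not poor lies in at least $\xi m^2\mu/n^2$ crossing copies of $K_m$.
\item[(d)] For every balanced $\Pi$, some set of at most $1/\xi$ vertices meets all poor pairs.
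\item[(e)] For every $j\le r$, all disjoint sets $W_1,\dots,W_j$ of size $u$, and every set $M$ of at most $\xi^{10}n^2$ pairs, $G\setminus M$ has a clique with one vertex in each $W_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Lemma \ref{lem:janson} with $a=\xi^{100}$ to the crossing $m$-sets and to the non-crossing $m$-sets of each of the $r^n$ partitions. Each lower bound fails with probability at most $\exp(-n^{3/2})$. By the variance bound, $\N(G,K_m)\le(1+\xi^{100})\mu$ with probability at least $1-1/(2n)$. These bounds together give (a).

Let $e_j$ denote the $j$-th elementary symmetric polynomial. Call a set $U$ \emph{typical} if for all $j\le m$ and all disjoint $W_1,\dots,W_r\subseteq U$, the number of copies of $K_j$ in $G$ with vertices in distinct sets $W_i$ is at least
\begin{equation}\label{eq:typical}
p^{\binom j2}\Big(e_j(|W_1|,\dots,|W_r|)-\xi^{100}|U|^j/j!\Big).
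\end{equation}
This is trivial for $j\le1$. By Lemma \ref{lem:janson} and the union bound, a fixed set of at least $\xi n$ vertices is typical with probability at least $1-e^{-n}$. Exposing first the edges at a given pair, we see that w.h.p.\ the common neighborhood of every pair has size $(1\pm\xi)p^2n$ and is typical. Put
$$\rho=\frac{n^{m-2}p^{\binom m2-1}}{(m-2)!}=(1+o(1))\frac{m(m-1)\mu}{pn^2}.$$
Given a common neighborhood of the above size, the expected number of copies of $K_{m-2}$ in it is at most $2\rho$. For $m\le3$ this number is not random. For $m\ge4$, by the variance bound, it exceeds $\mu/(\xi n^2)$ with probability $O(k^8\xi^2p^{-7}n^{-2})=o(n^{-2})$. This proves (b).

For (c), apply \eqref{eq:typical} with $j=m-2$ to the common neighbors of the edge in the other $r-2$ parts. We have $\binom{r-2}{m-2}r^{2-m}\ge\pi/(m-2)!$ and $(1-1/k)^{m-2}\ge1/e$. So the edge lies in at least $(\pi/e-2\xi^{100})\rho\ge\xi m^2\mu/n^2$ crossing copies.

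For (d), let $g=\lfloor1/(2\xi)\rfloor$. Fix a balanced partition, $g$ disjoint pairs, and one part for each pair. Count the common neighbors of each pair in its chosen part, ignoring the $2g$ vertices of the pairs. These counts are independent binomial variables with means at least $(1-2\xi)p^2n/r$. By Chernoff's inequality each is below $(1-1/k)p^2n/r$ with probability at most $e^{-\beta^3n/16}$. Since $r^n(rn^2)^ge^{-g\beta^3n/16}\to0$, w.h.p.\ no balanced partition has $g$ disjoint poor pairs. The vertices of a maximal family of disjoint poor pairs form the required set.

For (e) we may assume that $j\ge2$. At least half of the transversals of $W_1,\dots,W_j$ contain no pair of $M$. By Lemma \ref{lem:janson}, the probability that none of them is a clique is at most $\exp(-pu^2/(8k^4))\le\exp(-\xi^7n^2)$. There are at most $\exp(\xi^9n^2)$ choices of $M$ and the sets $W_i$.
\end{proof}

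Put $\sigma(\Pi)^2=\sum_i(|V_i|/n-1/r)^2$. Then $\tau_2(K(\Pi))=\pi_2-\sigma(\Pi)^2$, so $\tau_m(K(\Pi))\le\pi(1-\sigma(\Pi)^2)$ by Theorem \ref{thm:FR}. The Tur\'an graph has $\tau_m\ge\pi-m^2/n$. Therefore (a) implies that
\begin{equation}\label{eq:balanced}
b(G)\le(\pi+\xi^{99})\mu\qquad\text{and}\qquad\pi\,\sigma(\Pi)^2\le\df(G,\Pi)/\mu+3\xi^{99}\quad\text{for every }\Pi .
\end{equation}

\subsubsection*{Step 2: Stability}

Call a $K_k$-free subgraph of $G$ \emph{extremal} if it has $ex(G,K_m,K_k)$ copies of $K_m$.

\begin{lemma}\label{lem:stability}
W.h.p.\ every extremal subgraph of $G$ can be made $r$-partite by deleting at most $\xi^{13}n^2$ edges.
\end{lemma}

\begin{proof}
Choose $G'$ uniformly among the extremal subgraphs that need the most deletions. It is symmetric, and comparison with the Tur\'an graph gives $\E\,\N(G',K_m)\ge\pi\mu$. Let $\epsilon=\xi^{43}$ and $t=\lceil k^2/\epsilon\rceil$. Since $tk(k^2/\epsilon)^{30}\le\xi^{-2000}$, we may apply Proposition \ref{prop:model} with $H=K_k$ and with $\max\{m,3\}$ in place of $m$. We get $V$, $\Gamma$ and $L$ with $\E\tau_m(L)\ge\pi-\epsilon$ and $|\E\tau_j(\Gamma)-\E\tau_j(L)|\le\epsilon$ for $j=2,3$. Theorem \ref{thm:FR}, applied to $L$, now gives
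\begin{equation}\label{eq:23}
\E\tau_2(\Gamma)\ge\pi_2-2\epsilon/\pi,\qquad\E\tau_3(\Gamma)\le\pi_3+\epsilon .
\end{equation}

Let $v=|V|$, and let $\mathcal T$ be the set of triples $(x,y,z)\in V^3$ such that in $\Gamma$ the vertices $x,y$ are adjacent and $z$ is adjacent to neither. Inclusion--exclusion, as in Goodman's formula \cite{Go}, gives $|\mathcal T|=(\tau_2(\Gamma)+\tau_3(\Gamma))v^3-2\sum_z\deg_\Gamma(z)^2$. Using $\pi_3=\pi_2(2\pi_2-1)$ we can rewrite this as
$$\frac{|\mathcal T|}{v^3}+\frac2v\sum_{z\in V}\Big(\frac{\deg_\Gamma(z)}v-\pi_2\Big)^2=\big(\tau_3(\Gamma)-\pi_3\big)+(4\pi_2-1)\big(\pi_2-\tau_2(\Gamma)\big).$$
By \eqref{eq:23} the expectation of this is at most $7\epsilon/\pi$. So w.h.p.\ the left side is at most $\eta^3$, where $\eta=\xi^{14}$. Assume that this holds.

Let $U_z=V\setminus N_\Gamma(z)$. Call $z$ \emph{good} if $|U_z|=(1/r\pm\eta)v$ and $z$ appears in at most $\eta^2v^2$ members of $\mathcal T$. All but at most $4\eta v$ vertices are good. If $z$ is good, then $U_z$ spans at most $\eta^2v^2$ edges of $\Gamma$, and at most $\eta v$ neighbors $y$ of $z$ have $|U_y\cap U_z|>\eta v$. Since $4\eta+(r-1)(1/r+2\eta)<1$, we can greedily choose good vertices $z_1,\dots,z_r$ with $|U_{z_i}\cap U_{z_j}|\le\eta v$ for all $i\ne j$. The sets $U_{z_i}$ cover all but at most $r^2\eta v$ vertices of $V$. Put each covered vertex in a part $i$ such that $U_{z_i}$ contains it, and place the other vertices of $[n]$ arbitrarily. As $G'[V]\subseteq\Gamma$, at most $(r\eta^2+r^2\eta+\epsilon)n^2\le\xi^{13}n^2$ edges of $G'$ lie inside parts.
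\end{proof}

\subsubsection*{Step 3: Partitions with small deficit}

For a graph $G$ and $D\ge0$ define the \emph{width}
$$w(G,D)=\E\max_{\Pi:\ \df(G,\Pi)\le D}\ \sum_{v\in V_1}\theta_v ,$$
where the expectation is over independent uniform signs $\theta_v\in\{-1,1\}$ only. We show that the width is small. Otherwise a few new vertices could be fitted into a nearly optimal partition unusually well, and $\E b(G(n,p))$ would grow too fast with $n$. Adding a block of new vertices in this way is in the spirit of the cavity method for spin glasses \cite{ASS}.

\begin{lemma}\label{lem:width}
Let $D=5\mu/(\xi n)$. Then w.h.p.\ $w(G,D)\le\xi n$.
\end{lemma}

\begin{proof}
Let $\ell=\lceil\xi^{-8}\rceil$, and extend $G$ to $G^+\sim G(n+\ell,p)$. Put $\lambda=n^{m-1}p^{\binom m2}/(m-1)!$, so that $\lambda\ge m\mu/n$. Restricting an optimal partition of $G^+$ to a random set of $n$ vertices shows that $\E b(G^+)/\binom{n+\ell}m\le\E b(G)/\binom nm$. Property (a) fails with probability at most $1/n$, and $\E b(G)^2\le2\mu^2$. So \eqref{eq:balanced} and the Cauchy--Schwarz inequality give $\E b(G)\le(\pi+2\xi^{99})\mu$. Hence
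\begin{equation}\label{eq:upper}
\E\big[b(G^+)-b(G)\big]\le(\pi+\xi^{98})\ell\lambda .
\end{equation}

For a new vertex $x$ let $N(x)$ be its neighborhood in $[n]$, and let $a_x=\mathbf 1_{N(x)}-p\mathbf 1\in\mathbb R^n$. Put
$$Y_v=\sum_xa_x(v),\qquad\Psi=\max_{\Pi:\ \df(G,\Pi)\le D}\ \sum_{v\in[n]\setminus V_1}Y_v .$$
Let $\mathcal E$ be the event that $G$ has property (a), that each $N(x)$ has size $(1\pm\xi)pn$ and is typical, and that $|\langle a_x,a_{x'}\rangle|\le n/\ell$ for all $x\ne x'$. Each of these inner products has mean 0 and variance at most $n$. Therefore $\PP(\mathcal E)\ge1-\xi^{100}$.

Assume $\mathcal E$. Take a partition $\Pi$ attaining $\Psi$, and add all new vertices to $V_1$. By \eqref{eq:balanced}, $\sigma(\Pi)\le\xi^{49}$. Write
$$\frac{|N(x)\cap V_i|}{pn}=\frac1r+y_i(x),\qquad\text{where}\qquad y_i(x)=\frac{\langle a_x,\mathbf 1_{V_i}\rangle}{pn}+\Big(\frac{|V_i|}n-\frac1r\Big).$$
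The Gram matrix of the vectors $a_x$ has norm at most $2n$, so $\sum_x\langle a_x,\mathbf 1_{V_i}\rangle^2\le2n|V_i|$. It follows that
\begin{equation}\label{eq:y}
\sum_x\sum_{i\ge2}y_i(x)^2\le\frac5{p^2},\qquad\sum_x\sum_{i\ge2}y_i(x)\ge\frac\Psi{pn}-\ell\xi^{49}.
\end{equation}

Consider the polynomial $(m-1)!\,e_{m-1}(z_2,\dots,z_r)$. At $(1/r,\dots,1/r)$ its value is $\pi$, and all its first partial derivatives equal a number $c$ with $\pi\le c\le k$. On the set where all $z_i\ge0$ and $\sum z_i\le1+\xi$, its second partial derivatives lie between 0 and $2m^2$. By \eqref{eq:typical} and Taylor's theorem, the number of crossing copies of $K_m$ containing $x$ is at least
$$\lambda\Big(\pi+c\sum_{i\ge2}y_i(x)-k^3\sum_{i\ge2}y_i(x)^2-2\xi^{100}\Big).$$
No crossing copy contains two new vertices. Summing over $x$, and using \eqref{eq:y} and $D/\lambda\le3/\xi$, we get
$$\frac{b(G^+)-b(G)}\lambda\ge\ell\pi+\frac{c\Psi}{pn}-\frac4\xi .$$
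When $\mathcal E$ fails, the left side is still nonnegative and the right side is at most $2k\ell/p$. Taking expectations and comparing with \eqref{eq:upper} gives
\begin{equation}\label{eq:Psi}
\E\Psi\le\frac{5n}{\pi\xi}.
\end{equation}

The $Y_v$ are independent centered binomial variables, and they are independent of $G$. Their variance $\ell p(1-p)$ tends to infinity, so $\alpha:=\E\max\{Y_v,0\}\ge\frac14\sqrt{\ell p(1-p)}$. Independently for each $v$, choose a sign $\theta_v$ with $\E[\theta_v\mid Y_v]=\mathbf 1[Y_v>0]-\PP(Y_v>0)$. These signs are uniform, and $\E[Y_v\mid\theta_v]=\alpha\theta_v$. In the definition of the width, summing over the complement of $V_1$ gives the same value. So Jensen's inequality gives $\E\Psi\ge\alpha\,\E w(G,D)$. By \eqref{eq:Psi}, $\E w(G,D)\le20\xi^3n/\beta=o(\xi n)$, and the lemma follows from Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:nopoor}
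W.h.p.\ no partition with deficit at most $\mu/n$ has a poor pair.
\end{lemma}

\begin{proof}
Let $D'=3\mu/(\xi n)$. For a pair $A$ with common neighborhood $N$, put
$$\Phi_A=\max_{\Pi:\ \df(G-A,\Pi)\le D'}\big(p^2|V_1|-|N\cap V_1|\big),$$
where $\Pi$ ranges over partitions of $[n]\setminus A$. Condition on $G-A$, and suppose that $w(G-A,D')\le\xi n$. The variables $p^2-\mathbf 1[v\in N]$ are independent, have mean 0 and lie in $[-1,1]$. So they can be written as $\E[\theta_v\mid N]$ for independent uniform signs $\theta_v$, and Jensen's inequality gives $\E\Phi_A\le\xi n$. By the bounded differences inequality, $\PP(\Phi_A>2\xi n)\le e^{-2\xi^2n}$. Thus w.h.p.\ every pair $A$ with $w(G-A,D')\le\xi n$ has $\Phi_A\le2\xi n$.

Assume this, together with (a), (b) and $w(G,D)\le\xi n$. By (b), each pair $A$ meets at most $2\mu/(\xi n)$ copies of $K_m$. Adding $A$ to $V_2$ therefore turns a partition of $G-A$ with deficit at most $D'$ into a partition of $G$ with deficit at most $D$. Hence $w(G-A,D')\le w(G,D)$, and so $\Phi_A\le2\xi n$ for all $A$.

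Now let $\df(G,\Pi)\le\mu/n$. Then $\Pi$ is balanced by \eqref{eq:balanced}, and its restriction to $G-A$ has deficit at most $D'$. Since the parts may be reordered, $A$ has at least $p^2(|V_i|-2)-2\xi n\ge(1-1/k)p^2n/r$ common neighbors in each $V_i$.
\end{proof}

\subsubsection*{Step 4: Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Assume the conclusions of Lemmas \ref{lem:typical}, \ref{lem:stability} and \ref{lem:nopoor}, and let $G'$ be extremal. Choose a partition $\Pi$ for which the set $B$ of non-crossing edges of $G'$ is as small as possible. Then $|B|\le\xi^{13}n^2$, and we must show that $B$ is empty. Let $M$ be the set of crossing edges of $G$ that are not in $G'$, and let $\Lambda$ be the number of crossing copies of $K_m$ in $G$ that use an edge of $M$. Since $G'$ is extremal, (b) gives
$$b(G)\le\N(G',K_m)\le b(G,\Pi)-\Lambda+|B|\frac\mu{\xi n^2},$$
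and so
\begin{equation}\label{eq:compare}
\df(G,\Pi)+\Lambda\le|B|\frac\mu{\xi n^2}.
\end{equation}
In particular the deficit is at most $\xi^{12}\mu$, and $\Pi$ is balanced by \eqref{eq:balanced}.

Let $X$ be any set of at most $1/\xi$ vertices that meets all poor pairs. We claim that
\begin{equation}\label{eq:claim}
|B|\le2u|X|.
\end{equation}
Let $M_0$ consist of the edges of $M$ that avoid $X$. By (c), $\Lambda\ge|M_0|\xi\mu/n^2$, so \eqref{eq:compare} gives $|M_0|\le|B|/\xi^2$. Hence $|M|\le\xi^{11}n^2+n/\xi\le\xi^{10}n^2$, and (e) applies to $M$.

Every vertex lies in fewer than $u$ edges of $B$. Otherwise, by the choice of $\Pi$, it would have at least $u$ neighbors in $G'$ in each of the $r$ parts, and (e) would give a copy of $K_k$ in $G'$.

Call a vertex \emph{heavy} if it lies in at least $p^2n/(10r)$ edges of $M_0$. Consider an edge $xy\in B$ that avoids $X$. It is not poor. If neither $x$ nor $y$ were heavy, they would have at least $(\frac23-\frac15)p^2n/r-|X|\ge u$ common neighbors in $G'$ in each of the other $r-1$ parts, and again (e) would give a copy of $K_k$ in $G'$. So every edge of $B$ contains a heavy vertex or a vertex of $X$. There are at most $20r|M_0|/(p^2n)$ heavy vertices, and therefore
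$$|B|\le u|X|+u\cdot\frac{20r|B|}{\xi^2p^2n}\le u|X|+\frac{|B|}2 .$$
This proves \eqref{eq:claim}.

By (d) such a set $X$ exists, so $|B|\le4\xi^2n$. By \eqref{eq:compare} the deficit of $\Pi$ is then at most $\mu/n$, and by Lemma \ref{lem:nopoor} there are no poor pairs. We may thus apply \eqref{eq:claim} again with $X=\emptyset$, and conclude that $B$ is empty.
\end{proof}

\section{Concluding remarks and open problems}

\begin{itemize}
\item For fixed $m$ and $p$, Corollary \ref{cor} leaves undecided the $O(\log\log n)$ values of $k$ just below the clique number $\omega(G(n,p))$. We conjecture that its conclusion holds for all $k\le\omega(G(n,p))-C$, where $C=C(m,p)$. Our proof does not give this, because Lemma \ref{lem:decouple} is applied to a fraction of the vertices that is polynomially small in $k$.

\item Theorem \ref{thm:cliques} gives a sharp threshold when $m=o(k)$. When $m$ is proportional to $k$, it locates the threshold only up to an absolute constant factor. Is the threshold sharp for all $m<k$ as $k\to\infty$?

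\item The power of $1/p$ in Theorem \ref{thm:exact} changes the admissible range of $k$ by an additive constant. For fixed $k$, however, it makes the range of $p$ smaller than the one obtained for $m=2$ in \cite{DK}. It would be interesting to find one statement that contains both results.

\item For $p=1$ the conclusion of Theorem \ref{thm:general} holds for all $n\ge t$, by averaging. We do not know whether the factor $v(H)$ in its hypothesis can be removed. For large graphs of bounded degree the factor $t$ is wasteful as well, and there the methods of \cite{CPP,SR} are better suited.
\end{itemize}

\end{document}
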